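\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ovk}{{\overline k}}
\newcommand{\ovX}{{\overline X}}
\newcommand{\ovY}{{\overline Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Stably rational surfaces split by a cyclic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene showed that, for a geometrically rational surface which
has a rational point and is split by a cyclic extension, the Galois
cohomology of the Picard group detects nonrationality. His proof goes
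through tables of conjugacy classes in Weyl groups. We replace the case
analysis by one elementary inequality between the rank of a lattice and the
discriminant of its invariant part. It applies at once to conic bundles and
to del Pezzo surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field and $\ovk$ a separable closure of $k$. All $k$-surfaces
are smooth, projective and geometrically integral. If $X$ is a geometrically
rational $k$-surface and $\ovX=X\times_k\ovk$, then $\Pic(\ovX)$ is a free
abelian group of rank $10-K_X^2$. The group $\Gal(\ovk/k)$ acts on it through
a finite quotient and preserves the intersection form. This action carries a
classical obstruction to stable rationality (see \cite[Prop.~2.A.1]{CTS} for
the first assertion below; the second follows from Shapiro's lemma).

\begin{theo}\label{obstruction}
Let $X$ be a geometrically rational $k$-surface. If $X$ is stably
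$k$-rational, then $\Pic(\ovX)$ is a direct summand of a permutation module.
If $\Pic(\ovX)$ is such a summand, then $H^1(k',\Pic(\ovX))=0$ for every
finite separable extension $k'/k$.
\end{theo}

A Galois extension $L/k$ inside $\ovk$ \emph{splits} $X$ when
$X(L)\neq\emptyset$ and $\Pic(X_L)=\Pic(\ovX)$. The action on $\Pic(\ovX)$
then factors through $\Gal(L/k)$. Our purpose is to give a short proof of the
following converse to Theorem~\ref{obstruction}
\cite[Th\'eor\`emes 1.2 and 4.1]{CT}.

\begin{theo}[Colliot-Th\'el\`ene]\label{main}
Let $X$ be a geometrically rational $k$-surface with $X(k)\ne\emptyset$,
split by a cyclic extension of $k$. Either $X$ is $k$-rational, or
$H^1(k',\Pic(\ovX))\neq0$ for some finite separable extension $k'/k$. In the
second case $X$ is not stably $k$-rational.
\end{theo}

The new ingredient is an inequality on lattices, proved from scratch in \S2.
It is applied to minimal surfaces in \S3, and the theorem follows in \S4.

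The proof in \cite{CT} treats conic bundles by means of residues and a
discussion of the degrees of the points of bad reduction. Quartic del Pezzo
surfaces are reduced to conic bundles with the help of a nonrationality
theorem of Iskovskikh. In degrees $3$, $2$ and $1$ the proof runs through
tables of conjugacy classes in $W(E_6)$, $W(E_7)$ and $W(E_8)$. Tschinkel and
Yang \cite{TY} gave a second proof for del Pezzo surfaces, by a computer
enumeration of subgroups of these Weyl groups. For conic bundles, Yang
determined the signed cycle types for which all the groups $H^1$ vanish (see
the account in \cite[\S2.3]{H}). The last remark of \cite{CT} asks for a
proof free of case-by-case analysis. The one given here uses no Weyl group,
no exceptional curve on a minimal surface, and no description of the action
on singular fibres.

The cyclicity assumption cannot be dropped: \cite{BCTSSD} contains stably
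rational, nonrational surfaces split by an extension with group
$\mathfrak S_3$. It holds for every geometrically rational surface with a
rational point over a quasi-finite field, that is, a perfect field with
absolute Galois group $\widehat\Z$. Theorems~\ref{obstruction} and \ref{main}
therefore give the following, as in \cite{CT}.

\begin{cor}
Let $k$ be quasi-finite and let $X$ be a geometrically rational $k$-surface
with $X(k)\neq\emptyset$. The following are equivalent:

\textup{(i)} $X$ is $k$-rational;

\textup{(ii)} $X$ is stably $k$-rational;

\textup{(iii)} $H^1(k',\Pic(\ovX))=0$ for every finite extension $k'/k$.
\end{cor}

The rational point always exists if $k$ is finite, or if $k=E((t))$ with $E$
algebraically closed of characteristic zero \cite[Thm.~IV.6.8]{K}.

From the birational theory of surfaces we take two classical results, on
which \cite{CT} relies as well. Neither involves $H^1$ or cyclic extensions.
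Recall that every $k$-surface admits a birational $k$-morphism onto a
$k$-minimal one.

\begin{theo}[Enriques, Manin, Iskovskikh {\cite[Thm.~1]{Isk79}}]
\label{minimal}
A $k$-minimal, geometrically rational $k$-surface $X$ satisfies one of the
following:

\textup{(i)} $\Pic(X)$ has rank $2$ and $X$ is a conic bundle: there is a
morphism $X\to C$ whose base and generic fibre are smooth curves of genus
zero;

\textup{(ii)} $\Pic(X)$ has rank $1$ and $X$ is a del Pezzo surface: $-K_X$
is ample.
\end{theo}

\begin{prop}[Ch\^atelet, Manin, Iskovskikh]\label{large}
A $k$-minimal, geometrically rational $k$-surface $X$ with
$X(k)\ne\emptyset$ and $K_X^2\geq5$ is $k$-rational.
\end{prop}

For del Pezzo surfaces, see \cite[Thm.~2.1]{VA}. For conic bundles, where
$K_X^2\geq 5$ means that there are at most three singular geometric fibres,
see \cite[Thm.~2]{Isk70} and \cite[Thms.~4 and~5]{Isk79}.

\section{Lattices}

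A lattice is a free abelian group of finite rank. We write $\Phi_n$ for the
$n$-th cyclotomic polynomial. For a prime $p$ and $a\geq1$ one has
\[
t^{p^a}-1=\Phi_{p^a}(t)\,(t^{p^{a-1}}-1),\qquad \Phi_{p^a}(1)=p.
\]

\begin{prop}\label{lattice}
Let $M$ be a lattice with an integral symmetric bilinear form, and let
$\sigma$ be an isometry of $M$ of finite order. Let $\rho$ be the rank of the
group $M^\sigma$ of invariants, let $e_1,\dots,e_\rho\in M^\sigma$, and put
$\delta=|\det(e_i\cdot e_j)|$. Assume that:

\textup{(a)} $M/(\sigma^n-1)M$ is torsion-free for every $n\geq1$;

\textup{(b)} $\delta$ is a power of a prime $p$, possibly $\delta=1$.

\noindent Then
\[
\rk M-\rho<\delta .
\]
\end{prop}

\begin{proof}
Let $Q$ be the characteristic polynomial of $\sigma$ on the lattice
$M/M^\sigma$. It is a product of cyclotomic polynomials, and
$\deg Q=\rk M-\rho$. The characteristic polynomial on $M$ is $(t-1)^\rho Q$.
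So, for $n>1$, $\Phi_n$ divides $Q$ if and only if $\Phi_n(\sigma)$ is not
injective on $M$.

\smallskip
\emph{Step 1: $Q(1)$ divides $\delta$.}
The formula $x\mapsto(x\cdot e_i)_i$ defines a homomorphism
$M/(\sigma-1)M\to\Z^\rho$, and the images of the $e_i$ generate a subgroup of
index $\delta$ in $\Z^\rho$. By (a), the source is a lattice of rank $\rho$,
so this homomorphism is injective. Hence the order of
$M/(M^\sigma+(\sigma-1)M)$ divides $\delta$. This group is the cokernel of
$1-\sigma$ on $M/M^\sigma$, so its order is $|Q(1)|$.

\smallskip
\emph{Step 2: we may assume that $\sigma$ has order $p^s$, with $s\ge0$.}
Suppose that a prime $\ell\neq p$ divides the order of $\sigma$. As
$\Phi_\ell(1)=\ell$ does not divide $\delta$, Step~1 shows that $\Phi_\ell$
does not divide $Q$. Thus $\Phi_\ell(\sigma)$ is injective, and
$\sigma^\ell-1=\Phi_\ell(\sigma)(\sigma-1)$ gives
$M^{\sigma^\ell}=M^\sigma$. Replacing $\sigma$ by $\sigma^\ell$ therefore
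lowers the order and preserves $\rho$, the $e_i$, $\delta$ and the
hypotheses. We repeat this as long as possible. From now on $Q$ is the
polynomial attached to the new $\sigma$, to which Step~1 also applies.

\smallskip
\emph{Step 3: $\Phi_{p^a}$ divides $Q$ for $1\leq a\leq s$.}
The lattice $I=(\sigma^{p^{a-1}}-1)M$ is nonzero and stable under $\sigma$.
Let $u$ be the endomorphism $\Phi_{p^a}(\sigma)$ of $I$. On $I/pI$ we have
$(\sigma-1)^{p^s}=0$, and $u$ is a multiple of $\sigma-1$ there because
$\Phi_{p^a}(1)=p$. So $u$ is nilpotent on $I/pI\ne0$, and $I/uI\neq0$. But
\[
I/uI=I/(\sigma^{p^a}-1)M\ \subset\ M/(\sigma^{p^a}-1)M
\]
is torsion-free by (a). Hence the cokernel of $u$ has positive rank, and $u$
is not injective.

\smallskip
\emph{Step 4: comparison of $\deg Q$ with $Q(1)$.}
Since $\sigma^{p^s}=1$ and $Q(1)\neq0$, every irreducible factor of $Q$ is
among $\Phi_p,\dots,\Phi_{p^s}$. By Step~3, $Q$ is the product of
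$\Phi_p\cdots\Phi_{p^s}$, which has degree $p^s-1$, and of $m\geq0$ further
factors from the same list. Each of these has degree less than $p^s$.
Therefore
\[
\deg Q<(m+1)\,p^s\leq p^{m+s}=Q(1)\leq\delta. \qedhere
\]
\end{proof}

\begin{rema}
Step~1 adapts a computation of Bogomolov and Prokhorov \cite[\S3.1]{BP}. For
a cyclic group $G$ acting on a del Pezzo surface of degree $d$ with invariant
Picard group $\Z K$, they show that $H^1(G,\Pic)$ has order $|Q(1)|/d$, and
they combine this with $\Phi_p(1)=p$ when $G$ has prime order $p$. The idea
of following the characteristic polynomial as $\sigma$ is replaced by a power
occurs, one conjugacy class at a time, in \cite{L} and in \cite[\S3]{CT},
where the case of cubic surfaces is credited to Trepalin.
\end{rema}

\section{Conic bundles and del Pezzo surfaces}

No rational point is needed in this section.

\begin{prop}\label{small}
Let $X$ be a $k$-minimal, geometrically rational $k$-surface with
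$K_X^2\leq4$. If $\Gal(\ovk/k)$ acts on $\Pic(\ovX)$ through a cyclic group,
then $H^1(k',\Pic(\ovX))\neq0$ for some finite separable extension $k'/k$.
\end{prop}

\begin{proof}
Put $M=\Pic(\ovX)$ and $d=K_X^2$. Let $L/k$ be the finite extension cut out
by the action on $M$, and let $\sigma$ generate $\Gal(L/k)$. Suppose that all
the groups $H^1(k',M)$ vanish.

Let $\tau$ be a power of $\sigma$, with fixed field $k'\subset L$. Inflation
$H^1(\langle\tau\rangle,M)\to H^1(k',M)$ is injective, so
$H^1(\langle\tau\rangle,M)=0$. This says that $(\tau-1)M$ is the kernel of
the norm map $\sum_{g\in\langle\tau\rangle}g\colon M\to M$. Thus
$M/(\tau-1)M$ embeds in $M$, and hypothesis (a) of
Proposition~\ref{lattice} holds.

The group $\Pic(X)$ embeds in $M^\sigma$, and the quotient embeds in the
torsion group $\Br(k)$. So $\rho=\rk M^\sigma$ is the rank of $\Pic(X)$. We
equip $M$ with the intersection form and apply Theorem~\ref{minimal}.

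In case (i), $\rho=2$. The class $F\in M$ of a fibre of
$\ovX\to\overline C\simeq\PP^1_{\ovk}$ is Galois invariant. It satisfies
$F^2=0$ and, by adjunction, $K_X\cdot F=-2$. With $e_1=K_X$ and $e_2=F$ we
get
\[
\delta=4,\qquad \rk M-\rho=8-d.
\]
In case (ii), $\rho=1$ and $d\geq1$. With $e_1=K_X$ we get
\[
\delta=d,\qquad \rk M-\rho=9-d.
\]
In both cases $\delta\in\{1,2,3,4\}$ is a power of a prime, and
$\rk M-\rho\geq4\geq\delta$. This contradicts Proposition~\ref{lattice}.
\end{proof}

\section{Conclusion}

We can now prove Theorem~\ref{main}, in the detailed form of
\cite[Th\'eor\`eme~4.1]{CT}.

\begin{theo}
Let $X$ be a geometrically rational $k$-surface with $X(k)\neq\emptyset$,
split by a cyclic extension of $k$, and not $k$-rational. Then:

\textup{(i)} $H^1(k',\Pic(\ovX))\neq0$ for some finite separable extension
$k'/k$;

\textup{(ii)} no permutation module has $\Pic(\ovX)$ as a direct summand;

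\textup{(iii)} $X$ is not stably $k$-rational.
\end{theo}

\begin{proof}
Choose a birational $k$-morphism $f\colon X\to Y$ onto a $k$-minimal surface.
Then $Y$ has a $k$-point and is not $k$-rational, so $K_Y^2\leq4$ by
Proposition~\ref{large}. Since $f_*f^*$ is the identity, the Galois module
$\Pic(\ovY)$ is a direct summand of $\Pic(\ovX)$. In particular the Galois
group acts on it through a cyclic group. Proposition~\ref{small} gives a
finite separable extension $k'/k$ with $H^1(k',\Pic(\ovY))\neq0$, and this
group is a direct summand of $H^1(k',\Pic(\ovX))$. This proves (i).
Theorem~\ref{obstruction} then gives (ii) and (iii).
\end{proof}

\begin{rema}
As $X$ has a $k$-point, the Hochschild--Serre spectral sequence identifies
$H^1(k',\Pic(\ovX))$ with a subgroup of $\Br(X_{k'})/\Br(k')$. So (i) also
yields a nonconstant Brauer class on $X_{k'}$, as in \cite{CT}.
\end{rema}

\begin{rema}
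Proposition~\ref{lattice} is sharp. For the cyclic shift of $\Z^{p^s}$, with
the standard form and $e_1=(1,\dots,1)$, one has $\rk M-\rho=p^s-1$ and
$\delta=p^s$. The surfaces of \cite{BCTSSD} show that the inequality fails
for the group $\mathfrak S_3$. They are minimal conic bundles with $K^2=4$
for which all the groups $H^1$ vanish, and $\rk M-\rho=\delta=4$.
\end{rema}

\end{document}
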